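\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\acts}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}

\title{Approximate Game Symmetries:\\ Hardness of Finding Them and Thresholds for Respecting Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payoffs that are measured or learned are rarely exactly symmetric. We study relabelings of players and actions that change every payoff by at most $\eps$. Exact symmetries can be found in quasi-polynomial time. We show that approximate ones are NP-hard to find, even in two-player zero-sum games and even if $\eps$ may be exceeded by a factor polynomial in the number $m$ of actions. As a consequence, the Gromov--Hausdorff distance between finite metric spaces is NP-hard to approximate within a polynomial factor. The best factor previously known to us was $3$.

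We then ask how much noise Nash's theorem on symmetric equilibria tolerates: for which $\eps$ does some approximate equilibrium approximately respect all $\eps$-symmetries? For general games the threshold is $1/m$ up to a logarithmic factor, already with two players. For two-player zero-sum games and for correlated equilibria it is $\Theta(1/\log m)$, and for team games it is inverse polylogarithmic. In these three cases we compute such an equilibrium in polynomial time, without finding any of the symmetries that it respects.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Symmetry tells agents which actions to treat alike. Nash \cite{nash} proved that every finite game has an equilibrium that is invariant under all of its symmetries, and such invariance is a basic requirement in equilibrium selection \cite{hs}. Tewolde, Zhang, Oesterheld, Sandholm and Conitzer \cite{source} worked out the computational side. They showed that detecting a symmetry is equivalent to the graph automorphism problem, and they classified the search for invariant equilibria in general, team and zero-sum games.

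These results need payoffs to agree exactly, as an example from \cite{source} illustrates. Two players each name a color and are paid only if they name the same one. Red pays $10$, and three other colors pay $12$ each. Players who cannot tell those three apart do best by choosing red. Now change the three payoffs to $11.9$, $12$ and $12.1$. The symmetries among the colors vanish, yet a little uncertainty about the payoffs still makes red a reasonable choice \cite{vandamme}. The authors of \cite{source} expect their results to generalize to such situations, and they pose a theory of approximate symmetries as an open problem.

The difficulty is that approximate symmetries do not form a group. Errors add up under composition, so a long chain of almost harmless relabelings can connect a very good action to a very bad one. Isomorphism algorithms and Nash's argument both depend on the group structure. We determine how much of the exact theory survives without it. Further related work is in Appendix~\ref{app:related}.

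\begin{table}[t]
\centering\small
\begin{tabular}{l|c|cc|c}
 & Finding & \multicolumn{2}{c|}{Equilibrium respecting all $\eps$-symmetries} & Computing\\
 & a symmetry & always exists at & can fail at & it\\ \hline
General games & NP-hard & $\Omega(1/m)$ (Prop.~\ref{prop:general}) & $O(\frac{\log m}{m})$ (Th.~\ref{thm:counter}) & \\
Team games & within $m^c$ & $(\log m)^{-O(1)}$ (Th.~\ref{thm:team}) & $O(\frac1{\log m})$ (Prop.~\ref{prop:cube}) & polytime\\
Zero-sum games & (Th.~\ref{thm:hard}) & $\Omega(\frac1{\log m})$ (Th.~\ref{thm:convex}) & $O(\frac1{\log m})$ (Prop.~\ref{prop:cube}) & polytime\\ \hline
Correlated equilibria & & $\Omega(\frac1{\log m})$ (Th.~\ref{thm:convex}) & $O(\frac1{\log m})$ (Prop.~\ref{prop:cube}) & polytime
\end{tabular}
\caption{Results for games with $m$ actions in total. The number of players is fixed, and so is a small accuracy $\delta$ for both incentives and invariance. The middle columns give values of $\eps$.}
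\label{tab}
\end{table}

\subsection{Structure and a First Overview}

Section~\ref{sec:prelim} defines approximate symmetries, and Section~\ref{sec:find} studies the problem of finding them. Section~\ref{sec:prelimNE} defines what it means to respect them, and Section~\ref{sec:respect} studies equilibria that do so. Table~\ref{tab} collects the results. The two main ones are Theorems~\ref{thm:hard} and~\ref{thm:counter}. The main text gives proof ideas, and the appendix gives complete proofs.

\subsection{Does the Theory of Symmetries Survive Noise?}

\paragraph{Detection Does Not.}
One might hope to round the payoffs and then call an isomorphism solver. This works at the cost of a factor $m^2$ in the error (Proposition~\ref{prop:round}). We show that some polynomial loss is unavoidable for quasi-polynomial algorithms, unless NP has such algorithms. This answers a question outside game theory as well: no constant-factor approximation of the Gromov--Hausdorff distance runs in polynomial time, unless $\mathrm{P}=\mathrm{NP}$ (Corollary~\ref{cor:gh}).

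\paragraph{Nash's Theorem Barely Does.}
Averaging a game over its $\eps$-symmetries gives an invariant equilibrium with error $O(\eps m)$. This looks wasteful, and it seems that allowing approximate invariance should help a great deal. It does not. We build a two-player game with a single $O(\log m/m)$-symmetry that moves \emph{every} approximate equilibrium almost entirely off itself.

\paragraph{A Positive Result for Zero-Sum and Team Games.}
Games of pure conflict or pure cooperation tolerate exponentially more noise. So do all games if the players may correlate. In these cases simple algorithms respect all approximate symmetries at once, so the hardness of detection is no obstacle to using them.

\section{Preliminaries on Approximate Symmetries}\label{sec:prelim}

A \emph{game} $\Gamma$ has $N\ge2$ players, finite action sets $A^1,\dots,A^N$, and payoffs $u^i:A\to[0,1]$, where $A=\prod_iA^i$. Algorithms receive the payoffs as tables of rationals. We write $\acts=\bigsqcup_iA^i$ and $m=|\acts|$, and assume $m\ge4$. A \emph{team game} has $u^1=\dots=u^N$. A \emph{zero-sum game} has two players and, in our normalization, $u^1+u^2=1$.

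\begin{defn}
A \emph{relabeling} is a bijection $\phi:\acts\to\acts$ that maps each $A^i$ onto some $A^{\pi(i)}$. It sends a profile $\mathbf a\in A$ to the profile $\phi(\mathbf a)$ that consists of the images of its actions. The \emph{defect} of $\phi$ is
\[
\max_{i,\mathbf a}\big|u^{\pi(i)}(\phi(\mathbf a))-u^i(\mathbf a)\big| .
\]
An \emph{$\eps$-symmetry} is a relabeling of defect at most $\eps$. It is \emph{nontrivial} if it is not the identity. An \emph{$\eps$-isomorphism} between two games is defined in the same way.
\end{defn}

For $\eps=0$ this is the definition of \cite{nash,source}. The inverse of an $\eps$-symmetry is an $\eps$-symmetry. The composition of two is in general only a $2\eps$-symmetry.

\begin{defn}
A \emph{correspondence} between finite metric spaces $X$ and $Y$ is a relation $R\subseteq X\times Y$ that projects onto both. Its \emph{distortion} is the maximum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. The \emph{Gromov--Hausdorff distance} is half the least distortion of a correspondence.
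\end{defn}

\section{Computation of Approximate Symmetries}\label{sec:find}

\subsection{Complexity Results}

\begin{thm}\label{thm:hard}
There is a constant $c>0$ such that, given a two-player game and a rational $\eps>0$, it is NP-hard to distinguish between these cases:
\begin{enumerate}
\item the game has a nontrivial $\eps$-symmetry;
\item the game has no nontrivial $m^c\eps$-symmetry.
\end{enumerate}
Likewise, given two games, it is NP-hard to distinguish the existence of an $\eps$-isomorphism from the absence of an $m^c\eps$-isomorphism. Both statements hold for zero-sum games and for team games.
\end{thm}

\begin{proof}[Proof Idea]
We turn a homogeneous linear system modulo $M$ into a game whose low-defect relabelings are translations by solutions. Coarse payoff differences enforce the equations exactly. Fine payoff differences make the defect equal to the size of the translation. It then suffices to construct a system that has a very short nonzero solution if a given formula is satisfiable, and no moderately short one otherwise. For this we encode assignments as polynomials. A short solution is a superposition of few values at each evaluation point. Those values trace out an algebraic curve, and any component of the curve yields a satisfying assignment.
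\end{proof}

\begin{cor}\label{cor:gh}
There is a constant $c>0$ such that the Gromov--Hausdorff distance between two $m$-point metric spaces is NP-hard to approximate within a factor $m^c$.
\end{cor}

Earlier work proved NP-hardness for factors below $3$ \cite{afnsw,schmiedl}. The result of \cite{afnsw} holds even for trees, whereas ours concerns general finite metrics.

\subsection{Efficient Computation}

A larger polynomial gap brings the problem back to exact symmetries.

\begin{prop}\label{prop:round}
Given a game and $\eps$, one can decide in quasi-polynomial time between the existence of a nontrivial $\eps$-symmetry and the absence of a nontrivial $N|A|\eps$-symmetry. For two players, $N|A|\le m^2$.
\end{prop}

\section{Preliminaries on Equilibria That Respect Approximate Symmetries}\label{sec:prelimNE}

Let $s=(s_1,\dots,s_N)$ be a mixed strategy profile. For $a\in A^i$, let $v_a(s)=u^i(a,s_{-i})$. The \emph{regret} of $s$ is $\max_i\big(\max_{a\in A^i}v_a(s)-u^i(s)\big)$. A \emph{$\delta$-Nash equilibrium} is a profile of regret at most $\delta$. A distribution $\mu$ on $A$ is a \emph{$\delta$-correlated equilibrium} if no player gains more than $\delta$ in expectation by applying a fixed map $A^i\to A^i$ to their recommended action. Throughout, $0<\delta\le1$.

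A relabeling acts on profiles by $(\phi s)(\phi(a))=s(a)$, and on distributions over $A$ by push-forward. For every $\eps$-symmetry $\phi$, taking expectations gives
\begin{equation}\label{eq:basic}
|v_{\phi(a)}(\phi s)-v_a(s)|\le\eps\qquad\text{for all }a\in\acts\text{ and all }s.
\end{equation}
Write $\TV$ for total variation distance. For profiles, put $\TV(s,s')=\max_i\TV(s_i,s'_i)$.

\begin{defn}
A profile or distribution $x$ \emph{$\delta$-respects} $\phi$ if $\TV(\phi x,x)\le\delta$.
\end{defn}

With $\eps=\delta=0$, Nash's theorem says that some $\delta$-Nash equilibrium $\delta$-respects every $\eps$-symmetry. We fix $\delta$ and ask how large $\eps$ can be.

\section{Finding Equilibria That Respect Approximate Symmetries}\label{sec:respect}

\subsection{Existence Results}

\begin{prop}\label{prop:general}
Every game has a $\delta$-Nash equilibrium that is invariant under all of its $\frac{\delta}{2m}$-symmetries.
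\end{prop}

This is optimal up to a logarithmic factor, even if we ask for very little invariance under just one relabeling.

\begin{thm}\label{thm:counter}
There are constants $\delta_0,C_0>0$ and two-player games with arbitrarily large $m$ that have the following property. The game has a $\frac{C_0\log m}{m}$-symmetry $\phi$ such that every $\delta_0$-Nash equilibrium $s$ satisfies $\TV(\phi s,s)\ge0.99$.
\end{thm}

Adding players with one action extends the theorem to any fixed $N$.

\begin{proof}[Proof Idea]
The players choose points in a large hyperbolic disk. Player~1 locates player~2 and also signals how concentrated player~2 is. If player~2 is diffuse, it is told to go to the center. If it is moderately concentrated, it is told to step toward the center. If it is sharply concentrated, it is told to step in a fixed compass direction. None of these instructions can be stationary in the interior. So every approximate equilibrium is a small cluster near the rim. A rotation by a tiny angle hardly changes the compass direction, and hence hardly changes the payoffs, but it moves that cluster off itself. Negative curvature lets the angle be almost as small as the inverse of the area.
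\end{proof}

\subsection{Efficient Computation}

The algorithms below receive only the game and $\delta$.

\begin{thm}\label{thm:convex}
Let $\eps=\delta^3/(8N\ln m)$. In polynomial time one can compute
\begin{enumerate}
\item a $\delta$-Nash equilibrium of a zero-sum game, and
\item a $\delta$-correlated equilibrium of an arbitrary game,
\end{enumerate}
that $\delta$-respects every $\eps$-symmetry.
\end{thm}

\begin{proof}[Proof Idea]
We make the regularization argument of \cite{source} quantitative. Regret minus a multiple of entropy is strongly convex, and an approximate symmetry nearly preserves it. Hence the symmetry moves its minimizer only slightly.
\end{proof}

\begin{thm}\label{thm:team}
Let $\eps=\frac\delta2(\log_2m)^{-\lceil64N^2/\delta^2\rceil}$. In time polynomial in the input size and $1/\delta$, one can compute a $\delta$-Nash equilibrium of a team game that $\delta$-respects every $\eps$-symmetry.
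\end{thm}

\begin{proof}[Proof Idea]
Run damped logit responses from the uniform profile. The common payoff bounds the number of steps independently of $m$. Each step amplifies asymmetry by at most a factor $\log_2m$.
\end{proof}

A logarithmic dependence on $m$ is needed in both theorems.

\begin{prop}\label{prop:cube}
Let $\delta<1/3$ and $k\ge2$. There are a zero-sum game and a team game with $m=2^k+1$ in which no $\delta$-Nash or $\delta$-correlated equilibrium $\delta$-respects all $\frac1k$-symmetries.
\end{prop}

\section{Conclusion}

Allowing a small error separates finding symmetries from respecting them. Finding them becomes NP-hard, with a polynomial gap. Respecting them remains possible and efficient in zero-sum games, in team games and under correlation, up to inverse polylogarithmic error. In general games it can fail at an error of almost $1/m$.

Three quantitative questions remain. (1) Our exponent $c$ is small. At which exponent does NP-hardness end? (2) Can the logarithm in Theorem~\ref{thm:counter} be removed? (3) For team games, must the exponent of $\log m$ grow as $\delta\to0$?

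\begin{thebibliography}{99}\small
\bibitem{afnsw} P.~K. Agarwal, K.~Fox, A.~Nath, A.~Sidiropoulos, Y.~Wang. Computing the Gromov--Hausdorff distance for metric trees. \emph{ACM Trans. Algorithms} 14, 2018.
\bibitem{akkv} V.~Arvind, J.~K\"obler, S.~Kuhnert, Y.~Vasudev. Approximate graph isomorphism. \emph{MFCS}, 2012.
\bibitem{babai} L.~Babai. Graph isomorphism in quasipolynomial time. \emph{STOC}, 2016.
\bibitem{br} Y.~Babichenko, A.~Rubinstein. Communication complexity of approximate Nash equilibria. \emph{STOC}, 2017.
\bibitem{cfi} J.-Y. Cai, M.~F\"urer, N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{dinur} I.~Dinur. Approximating SVP$_\infty$ to within almost-polynomial factors is NP-hard. \emph{Theor. Comput. Sci.} 285, 2002.
\bibitem{ggs} J.~Gabarr\'o, A.~Garc\'ia, M.~Serna. The complexity of game isomorphism. \emph{Theor. Comput. Sci.} 412, 2011.
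\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{hs} J.~C. Harsanyi, R.~Selten. \emph{A General Theory of Equilibrium Selection in Games}. MIT Press, 1988.
\bibitem{hpv} M.~D. Hirsch, C.~H. Papadimitriou, S.~A. Vavasis. Exponential lower bounds for finding Brouwer fixed points. \emph{J. Complexity} 5, 1989.
\bibitem{liu} Z.~Liu. On the limits of anonymity in equilibrium computation. arXiv:2610.16848, 2026.
\bibitem{mp} R.~D. McKelvey, T.~R. Palfrey. Quantal response equilibria for normal form games. \emph{Games Econ. Behav.} 10, 1995.
\bibitem{nash} J.~Nash. Non-cooperative games. \emph{Ann. of Math.} 54, 1951.
\bibitem{owwz} R.~O'Donnell, J.~Wright, C.~Wu, Y.~Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. \emph{SODA}, 2014.
\bibitem{cvp} OpenAI. Preprint on polynomial-factor hardness of the closest vector problem, 2026. Cited from memory.
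\bibitem{schmiedl} F.~Schmiedl. Computational aspects of the Gromov--Hausdorff distance and its application in non-rigid shape matching. \emph{Discrete Comput. Geom.} 57, 2017.
\bibitem{sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338, 2003.
\bibitem{source} E.~Tewolde, B.~H. Zhang, C.~Oesterheld, T.~Sandholm, V.~Conitzer. Computing game symmetries and equilibria that respect them. \emph{AAAI}, 2025. arXiv:2501.08905.
\bibitem{toran} J.~Tor\'an. On the hardness of graph isomorphism. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{vandamme} E.~van Damme. Equilibrium selection in team games. In \emph{Understanding Strategic Interaction}. Springer, 1997.
\end{thebibliography}

\appendix

\section{Other Related Work}\label{app:related}

Exact game isomorphism was studied in \cite{ggs} before \cite{source}. Recent work on anonymous games \cite{liu} also concerns exact invariance of payoffs. For graphs, \cite{akkv,owwz} study approximate isomorphism where the error is the number of mismatched edges. Our error is the largest mismatch, which is the measure that controls incentives at every profile.

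Several ingredients of our proofs are borrowed. Encoding linear equations by isomorphism gadgets goes back to \cite{cfi,toran}. Lemma~\ref{lem:system} is a hardness statement about short lattice vectors in the maximum norm, for which Dinur \cite{dinur} proved an almost polynomial gap. Its encoding by power sums of Reed--Solomon tables, with shifted sums for clauses, is one that we recall from \cite{cvp}. We claim no novelty for that encoding, and we prove the variant we need from scratch. What is new in Theorem~\ref{thm:hard} is that the defect of a relabeling can measure the length of such a vector, and the consequences of this.

In Theorem~\ref{thm:counter}, the opposite motions of sharp and less sharp clusters are inspired by the reversed flow around a path in \cite{hpv}. Imitation under quadratic loss is used in \cite{br}. The logit response in Theorem~\ref{thm:team} is that of \cite{mp}.

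\section{On Section~\ref{sec:find}}

\subsection{A Linear System Without Spurious Short Solutions}

For $t\in\Z_M$, let $|t|$ be the least absolute value of a representative. Consider a linear system over $\Z_M$ with unknowns $V$, and a subset $U\subseteq V$ of \emph{measured} unknowns. A solution $\xi$ is \emph{$r$-short} if $|\xi_x|\le r$ for all $x\in U$.

\begin{lemma}\label{lem:system}
Let $\Phi$ be a 3-CNF formula with three distinct variables per clause, and with at most $n$ variables and $n$ clauses, where $n\ge3$. In time $n^{O(1)}$ one can construct a modulus $M$ with $2n<M\le n^{O(1)}$, a homogeneous system over $\Z_M$ with at most three unknowns per equation, a measured set $U$, and $x^*\in U$, such that:
\begin{enumerate}
\item if $\Phi$ is satisfiable, there is a $1$-short solution with $\xi_{x^*}=1$;
\item if $\Phi$ is unsatisfiable, the only $n$-short solution is zero.
\end{enumerate}
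\end{lemma}

\paragraph{Construction.}
Choose a prime $q\in[40n^7,80n^7]$, and put
\[
\F=\F_q,\qquad M=q^2,\qquad K=n^2,\qquad T=nK^2+2K .
\]
Identify the variables of $\Phi$ with $1,\dots,n\in\F$. Let $P=\F\setminus\{1,\dots,n\}$, so $|P|\ge39n^7$.

A \emph{type} $\tau$ is either $0$ or a pair $(c,\beta)$, where $c$ is a clause and $\beta$ is one of the seven satisfying assignments to its variables. Put $B_0=0$ and $Z_0=1$. For $\tau=(c,\beta)$, let $Z_\tau=\prod_{i\in c}(X-i)$, and let $B_\tau\in\F[X]$ have degree at most $2$ with $B_\tau(i)=\beta_i$ for $i\in c$. For $p\in P$ and $v\in\F$, introduce a \emph{table unknown} $x_{\tau,p,v}$, and define the constant
\[
w_{\tau,p,v}=\frac{v-B_\tau(p)}{Z_\tau(p)}\in\F .
\]
We impose two families of constraints.
\begin{enumerate}
\item[(E1)] $x_{0,p,v}=\sum_\beta x_{(c,\beta),p,v}$ for all $c,p,v$.
\item[(E2)] For all $\tau$ and $0\le j\le T$, the function $p\mapsto\sum_vx_{\tau,p,v}\,w_{\tau,p,v}^{\,j}$, taken modulo $q$, agrees on $P$ with a polynomial $\mu_{\tau,j}\in\F[X]$ of degree at most $nj$. Here $0^0=1$.
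\end{enumerate}
Gaussian elimination expresses (E2) as homogeneous linear equations modulo $q$. Multiplying these by $q$ turns them into equations modulo $M$.

Take a Sylvester--Hadamard matrix of order $q'\in[q,2q)$, and let $H$ consist of $q$ of its columns. Then $H$ has entries $\pm1$, its first row is all ones, and $H^\top H=q'I$. For each $\tau$ and $p$, introduce unknowns equal to the entries of $Hx_{\tau,p,\cdot}$. These and the table unknowns are the measured ones. Let $x^*$ be the first entry of $Hx_{0,p,\cdot}$ for some fixed $p$. Finally, introduce unmeasured partial sums so that each equation has at most three unknowns. Every unknown is then a linear form in the table unknowns.

\paragraph{Completeness.}
Let $\alpha$ satisfy $\Phi$, and let $Q\in\F[X]$ have degree below $n$ with $Q(i)=\alpha_i$ for all $i$. Call the types $0$ and $(c,\alpha|_c)$ \emph{active}. Set $x_{\tau,p,v}=1$ if $\tau$ is active and $v=Q(p)$, and set it to $0$ otherwise. Then (E1) holds. For active $\tau$, the quotient $(Q-B_\tau)/Z_\tau$ is a polynomial of degree below $n$, and its powers witness (E2). All measured unknowns lie in $\{0,\pm1\}$, and $x^*=1$.

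\paragraph{Soundness.}
Fix an $n$-short solution, and lift its table entries to integers in $[-n,n]$. The entries of the integer vector $Hx_{\tau,p,\cdot}$ have absolute value at most $qn<M/2$. Since they are measured, they in fact have absolute value at most $n$. Hence
\[
\|x_{\tau,p,\cdot}\|_2^2=\|Hx_{\tau,p,\cdot}\|_2^2/q'\le K .
\]
So the support $S_\tau(p)=\{v:x_{\tau,p,v}\ne0\}$ has at most $K$ elements. As $n<q$, reducing modulo $q$ does not change it. Put $k_\tau=\max_p|S_\tau(p)|$. Call $p$ \emph{regular} for $\tau$ if $|S_\tau(p)|=k_\tau$.

\begin{claim}\label{cl:curve}
At most $nK^2$ points are not regular for $\tau$. There is $G_\tau\in\F[X,Y]$, monic of degree $k_\tau$ in $Y$ and of degree at most $2nK^2$ in $X$, such that
\[
G_\tau(p,Y)=\prod_{v\in S_\tau(p)}(Y-v)\qquad\text{for all regular }p .
\]
If $\tau=(c,\beta)$ and $i\in c$, then $G_\tau(i,Y)=(Y-\beta_i)^{k_\tau}$.
\end{claim}

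\begin{proof}
We drop the index $\tau$. If $k=0$, take $G=1$. Otherwise let $\Delta=\det(\mu_{j+l})_{0\le j,l<k}$, a polynomial of degree at most $nK^2$. At $p\in P$, this matrix is a sum of $|S(p)|$ matrices of rank one. If $|S(p)|<k$, it is singular. If $|S(p)|=k$, its determinant is $\prod_{v\in S(p)}x_{p,v}$ times the square of a Vandermonde determinant in the distinct values $w_{p,v}$, which is nonzero. Thus $\Delta(p)\ne0$ exactly at regular points. Some point is regular, so $\Delta\ne0$, and the first assertion follows.

Let $g_0,\dots,g_{k-1}\in\F(X)$ be the unique solution of
\begin{equation}\label{eq:rec}
\mu_{j+k}+\sum_{l<k}g_l\,\mu_{j+l}=0
\end{equation}
for $0\le j<k$, and put $W=Y^k+\sum_{l<k}g_lY^l$. By Cramer's rule, each $\Delta g_l$ is a polynomial of degree at most $nK^2$. At a regular $p$, the coefficients of $\prod_{v\in S(p)}(Y-w_{p,v})$ satisfy \eqref{eq:rec} for all $j\le T-k$. By uniqueness, this product is $W(p,Y)$. Now $\Delta$ times the left side of \eqref{eq:rec} has degree at most $nK^2+nT$, which is less than the number of regular points. So \eqref{eq:rec} holds identically for all $j\le T-k$.

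We show next that the $g_l$ are polynomials. Put $\mathbf m_j=(\mu_j,\dots,\mu_{j+k-1})^\top$. By \eqref{eq:rec}, $\mathbf m_{j+1}=C\mathbf m_j$ for $j\le T-k$, where $C$ is the companion matrix of $W$. Let $L_j\subseteq\F[X]^k$ be the $\F[X]$-module spanned by $\mathbf m_0,\dots,\mathbf m_j$. The quotient $\F[X]^k/L_{k-1}$ has dimension $\deg\Delta\le nK^2$ over $\F$. Hence $L_{j+1}=L_j$ for some $j$ with $k-1\le j\le k-1+nK^2\le T-k$. For this $j$ we have $CL_j\subseteq L_j$. The module $L_j$ is free of rank $k$, so in one of its bases $C$ has entries in $\F[X]$. Its characteristic polynomial $W$ therefore lies in $\F[X][Y]$. In particular $\deg g_l\le nK^2$.

Finally, define
\[
G=(Y-B)^k+\sum_{l<k}g_l\,Z^{k-l}\,(Y-B)^l .
\]
Its degree in $X$ is at most $nK^2+3K\le2nK^2$. At a regular $p$ it equals $Z(p)^k\,W\big(p,(Y-B(p))/Z(p)\big)$, which is the stated product. At $i\in c$ we have $Z(i)=0$ and $B(i)=\beta_i$.
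\end{proof}

\begin{claim}\label{cl:div}
Let $I$ be a set of at most seven types, and suppose $S_\sigma(p)\subseteq\bigcup_{\tau\in I}S_\tau(p)$ for all $p$. Then $G_\sigma$ divides $\prod_{\tau\in I}G_\tau$.
\end{claim}

\begin{proof}
We may assume $k_\sigma\ge1$. Divide the product by the monic $G_\sigma$ as polynomials in $Y$. The product has $X$-degree at most $14nK^2$. The division takes at most $7K$ steps, each of which raises the $X$-degree by at most $2nK^2$. So the remainder has $X$-degree at most $28nK^3=28n^7$. By Claim~\ref{cl:curve}, it vanishes at every $p$ that is regular for $\sigma$ and for all types in $I$. There are at least $39n^7-8n^5>28n^7$ such points, so the remainder is zero.
\end{proof}

Suppose $k_0\ge1$, and let $g$ be an irreducible factor of $G_0$. As $G_0$ is monic in $Y$, we may take $g$ monic in $Y$, of degree $d\ge1$. By (E1) and Claim~\ref{cl:div}, for each clause $c$ the polynomial $g$ divides some $G_{(c,\beta)}$. Then $g(i,Y)=(Y-\beta_i)^d$ for all $i\in c$. Thus $\beta_i$ is the unique root of $g(i,Y)$, which does not depend on $c$. The local assignments therefore agree with each other, and $\Phi$ is satisfiable.

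If $\Phi$ is unsatisfiable, it follows that all $x_{0,p,v}$ vanish. Suppose that $k_{(c,\beta)}\ge1$ for some type. By (E1), $S_{(c,\beta)}(p)\subseteq\bigcup_{\beta'\ne\beta}S_{(c,\beta')}(p)$ for all $p$. By Claim~\ref{cl:div}, an irreducible factor $g$ of $G_{(c,\beta)}$ also divides some $G_{(c,\beta')}$ with $\beta'\ne\beta$. But then $\beta_i$ and $\beta'_i$ both equal the unique root of $g(i,Y)$ for each $i\in c$, a contradiction. Hence all table unknowns vanish, and so does the whole solution. This proves Lemma~\ref{lem:system}.\qed

\subsection{From Equations to Games}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the system of Lemma~\ref{lem:system}. We construct an integer matrix $\mathsf A$. Its columns are the pairs $(x,t)\in V\times\Z_M$, grouped into one block for each $x$. There are three kinds of rows. Each row has a \emph{local value} in every column, which is $0$ unless stated otherwise.
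\begin{enumerate}
\item For each unknown $x$, a block of rows $(x,t)^+$ with $t\in\Z_M$. This row has value $M$ at $(x,t)$ and value $2M$ at $(x,t+1)$.
\item For each equation $e$, a block of rows $(e,y)$, one for each assignment $y$ to the unknowns of $e$ that satisfies $e$. This row has value $M$ at $(x,y_x)$ for each unknown $x$ of $e$.
\item For each $x\in U$, a block with a single row. It has value $|t|$ at $(x,t)$.
\end{enumerate}
Number the pairs of a row block and a column block by $1,2,\dots$. An entry of $\mathsf A$ is its local value plus $4M$ times the number of its pair of blocks. The matrix has polynomial size, and it has more rows than columns. For now we measure defects of row and column permutations directly on $\mathsf A$.

A solution $\xi$ defines a \emph{translation}. It maps $(x,t)$ to $(x,t+\xi_x)$, maps $(x,t)^+$ to $(x,t+\xi_x)^+$, maps $(e,y)$ to $(e,y+\xi)$, and fixes the rows of the third kind. Only entries in those last rows change. By the triangle inequality, and by looking at $t=0$, the defect is exactly $\max_{x\in U}|\xi_x|$.

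Conversely, consider any row and column permutations of defect at most $n<M$. Entries in different pairs of blocks differ by at least $2M$, so every block is preserved. Local values in rows of the first two kinds are multiples of $M$, so they are preserved exactly. Let $\sigma_x$ be the permutation induced on the column block of $x$. The rows of the first kind force $\sigma_x(t+1)=\sigma_x(t)+1$. Hence $\sigma_x(t)=t+\xi_x$ for some $\xi_x$. The row $(e,0)$ must be mapped to a row $(e,y)$ with $y_x=\xi_x$ for all unknowns $x$ of $e$. So $\xi$ is a solution. The column permutation determines the row permutation, so the pair is the translation by $\xi$, and $\xi$ is $n$-short.

By Lemma~\ref{lem:system}, a satisfiable formula thus gives a nontrivial pair of permutations of defect $1$. An unsatisfiable formula gives no nontrivial pair of defect at most $n$.

For isomorphisms, form $\mathsf A_0$ and $\mathsf A_1$ by adding one more row in a block of its own. In $\mathsf A_b$ this row has local value $M$ at $(x^*,b)$. By the same argument, the maps from $\mathsf A_0$ to $\mathsf A_1$ of defect at most $n$ are the translations by $n$-short solutions with $\xi_{x^*}=1$. A satisfiable formula gives such a map of defect $1$, and an unsatisfiable formula gives none.

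Let $\Lambda$ be the largest entry of these matrices, and put $\eps=1/\Lambda$. Give player~1 the payoff matrix $\mathsf A/\Lambda$ (or $\mathsf A_b/\Lambda$). Give player~2 either the same payoff or one minus it. The action sets have different sizes, so no relabeling swaps the players. Since $m\le n^{O(1)}$, we have $n\ge m^c$ for an absolute constant $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gh}]
Let $X_b$ consist of the rows and columns of $\mathsf A_b$. Distinct rows are at distance $1$, and so are distinct columns. A row $r$ and a column $l$ are at distance $\frac32+\mathsf A_b(r,l)/(2\Lambda)$. All nonzero distances lie in $[1,2]$, so this is a metric.

A correspondence of distortion below $\frac12$ is a bijection, and it preserves the pairs at distance $1$. As there are more rows than columns, it maps rows to rows and columns to columns. Its distortion is then its defect divided by $2\Lambda$. Note that $n/(2\Lambda)<\frac12$. So the least distortion is at most $1/(2\Lambda)$ for a satisfiable formula, and it exceeds $n/(2\Lambda)$ otherwise.
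\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Sort the $N|A|$ payoff values, and cut the list at every gap larger than $\eps$. Replace each payoff by the index of its piece. Every $\eps$-symmetry is an exact symmetry of the new game. Each piece has diameter at most $N|A|\eps$, so every exact symmetry of the new game is an $N|A|\eps$-symmetry of the old one. Deciding whether a game has a nontrivial exact symmetry reduces in polynomial time to graph automorphism \cite{source}, which is solvable in quasi-polynomial time \cite{babai}.
\end{proof}

\section{On Section~\ref{sec:respect}}

\subsection{General Games}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $G$ be the group generated by the $\eps$-symmetries, where $\eps=\delta/(2m)$. Define $\bar u^i(\mathbf a)$ as the average of $u^{\pi(i)}(\phi(\mathbf a))$ over $\phi\in G$. All elements of $G$ are exact symmetries of this averaged game. By Nash's theorem \cite{nash}, it has a $G$-invariant equilibrium $s$. In the averaged game, the payoff of an action $a$ against $s$ is the average of $v_b(s)$ over the orbit of $a$. Each $b$ in this orbit is reached from $a$ by fewer than $m$ applications of $\eps$-symmetries. By \eqref{eq:basic} and the invariance of $s$, we get $|v_b(s)-v_a(s)|\le\eps m$. So $s$ has regret at most $2\eps m=\delta$ in the original game.
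\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

\paragraph{Geometry.}
We work in the Poincar\'e disk, with metric $2|dz|/(1-|z|^2)$, distance $d$ and origin $o$. We use three standard facts. The first two hold in every complete space of nonpositive curvature \cite{sturm}.
\begin{enumerate}
\item[(G1)] The nearest-point projection $x\mapsto x'$ onto a closed ball is $1$-Lipschitz. For every $y$ in the ball, $d(x,y)^2\ge d(x,x')^2+d(x',y)^2$.
\item[(G2)] A finitely supported random point $y$ has a barycenter $\bar y$, which satisfies $\E\,d(x,y)^2\ge\E\,d(\bar y,y)^2+d(x,\bar y)^2$ for all $x$. It lies in every closed ball that contains the support.
\item[(G3)] The rotation $\varrho$ about $o$ by an angle $\theta\in[0,\pi]$ satisfies $\sinh\frac{d(x,\varrho x)}2=\sinh d(o,x)\,\sin\frac\theta2$.
\end{enumerate}
Let $t=\tanh\frac12$, so that $d(o,t)=1$. The map $M_z(w)=(z+w)/(1+\bar zw)$ is an isometry that takes $o$ to $z$. Define $f(z)=M_z(t)$. Then
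\begin{equation}\label{eq:f}
d(z,f(z))=1,\qquad f\text{ is $3$-Lipschitz},\qquad d(\varrho f(z),f(\varrho z))\le2\theta .
\end{equation}
The first property is immediate. For the second, we have
\[
|df|\le\frac{(1+t)\,|dz|}{|1+t\bar z|},\qquad 1-|f|^2=\frac{(1-|z|^2)(1-t^2)}{|1+t\bar z|^2}.
\]
So $f$ stretches hyperbolic lengths by at most $(1+t)^2/(1-t^2)=e<3$. For the third, $\varrho f(z)=M_{\varrho z}(\varrho t)$. The distance in question is therefore $d(\varrho t,t)$, which is at most $\theta\sinh1$ by (G3).

Let $R$ be a large integer, and let $D$ be the closed ball of radius $R$ about $o$. For $x\in D$, let $g_+(x)$ be the projection of $f(x)$ onto $D$. Let $g_-(x)$ be obtained by moving $x$ toward $o$ by distance $\min\{1,d(o,x)\}$. Both maps move points by at most $1$. The map $g_+$ is $3$-Lipschitz.

Put $\nu=10^{-5}$ and $n=\lceil2\pi\sinh(R)/\nu\rceil$. Let $\Omega\subset D$ consist of the points whose distance from $o$ is a multiple of $\nu$ and whose angle is a multiple of $2\pi/n$. Every point of $D$ is within $\nu$ of $\Omega$, and $|\Omega|=\Theta(Re^R)$.

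\paragraph{The Game.}
Player~2 chooses $y\in\Omega$. Player~1 chooses a special action $\bot$, or a pair $(x,-)$ or $(x,+)$ with $x\in\Omega$. Put $c(x,y)=\min\{d(x,y)^2,10^4\}$. Each action of player~1 has a loss and a target:
\[
\begin{array}{c|ccc}
\text{action}&\bot&(x,-)&(x,+)\\ \hline
\text{loss}&50&c(x,y)&2c(x,y)-25\\
\text{target}&o&g_-(x)&g_+(x)
\end{array}
\]
Player~1 receives $1-(\text{loss}+25)/20000$. Player~2 receives $\max\{0,\,1-d(y,\text{target})/(2\nu)\}$. Both payoffs lie in $[0,1]$, and $m=\Theta(Re^R)$.

Let $\theta$ be the least positive multiple of $2\pi/n$ with $\sinh(R-1)\sin\frac\theta2\ge1$. Then $\theta=O(e^{-R})$. Let $\phi$ apply the rotation $\varrho$ by $\theta$ to the points of both players, fixing $\bot$ and the signs. It preserves all payoffs except those of player~2 against actions $(x,+)$. By \eqref{eq:f} and (G1), those change by at most $\theta/\nu$. So $\phi$ has defect $O(e^{-R})=O(\log m/m)$.

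\paragraph{Good Actions.}
Choose a constant $\kappa$ such that any ball of radius $23$, together with one further point, can be covered by $\kappa$ sets of diameter at most $\nu/2$. Put $\gamma=\min\{10^{-8},1/(16\kappa)\}$ and $\delta_0=\gamma^2/20000$. These constants do not depend on $R$.

Fix a $\delta_0$-Nash equilibrium $s$. An action of player~1 is \emph{good} if its expected loss is within $\gamma$ of the least possible. An action of player~2 is \emph{good} if its expected payoff is within $\gamma$ of the best possible. By Markov's inequality, each player plays a good action with probability at least $1-\gamma$. Call $x$ a \emph{good point} if $(x,-)$ or $(x,+)$ is good.

For $x\in D$, let $C(x)=\E_{y\sim s_2}c(x,y)$. Let $\tilde C(x)$ be the same expectation conditioned on $y$ being good. Then $|C-\tilde C|\le10^4\gamma$, and $C$ is $200$-Lipschitz. Compare a good point $x$ with the point of $\Omega$ nearest to $x'$, keeping the same sign. This gives
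\begin{equation}\label{eq:near}
\tilde C(x)\le\tilde C(x')+200\nu+\gamma+2\cdot10^4\gamma\le\tilde C(x')+\tfrac1{400}\qquad\text{for all }x'\in D .
\end{equation}

\paragraph{Step 1: Good points are close together.}
Comparing with $\bot$ shows that a good point has $C(x)\le51$. So $d(x,y)>11$ has probability at most $51/121$. Conditioned on $y$ being good, this probability is still below $\frac12$. Hence any two good points are within distance $22$.

\paragraph{Step 2: Every good $y$ is within $2\nu$ of the target of a good action.}
By Step~1, the targets of good actions lie in the union of $\{o\}$ and a ball of radius $23$. So some set of diameter at most $\nu/2$ contains the target with probability at least $(1-\gamma)/\kappa$. A point of $\Omega$ within $\nu$ of a target in this set earns at least $(1-\gamma)/(4\kappa)>2\gamma$. Every good $y$ therefore earns more than $\gamma$. Actions of player~1 that are not good contribute at most $\gamma$. So $y$ earns a positive amount against some good action, which proves the claim.

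\paragraph{Step 3: The action $\bot$ is not good.}
Suppose it is. Then $C(x)\ge50-\gamma$ for all $x\in\Omega$. The loss of $(x,+)$ exceeds that of $(x,-)$ by $C(x)-25>\gamma$, so no action $(x,+)$ is good. Let $\rho$ be the largest distance from $o$ of a good point, or $0$ if there is none. By Step~2, all good $y$ lie in the ball $B$ about $o$ of radius $\max\{\rho-1,0\}+2\nu$.

If $\rho\le2$, then $C(o)\le(1+2\nu)^2+10^4\gamma<2$, a contradiction. Otherwise take a good point $x$ at distance $\rho$ from $o$, and project it to $x'\in B$. By (G1), $d(x',y)^2\le d(x,y)^2-(1-2\nu)^2$ for every good $y$. So replacing $x$ by $x'$ never increases $c(\cdot,y)$, and it decreases it by at least $(1-2\nu)^2$ when $d(x,y)\le11$. By Step~1, $\tilde C(x')\le\tilde C(x)-(1-2\nu)^2/2$. This contradicts \eqref{eq:near}.

\paragraph{Step 4: Player 2 is concentrated near the rim.}
By Step~3 there is a good point $x_0$. By Steps~1 to~3, all good points and all good $y$ lie within distance $24$ of $x_0$. Let $\bar y$ be the barycenter of $y\sim s_2$ conditioned on being good. It lies in this ball and in $D$. Within this ball, $c$ equals $d^2$. So (G2) and \eqref{eq:near} give $d(x,\bar y)\le\frac1{20}$ for every good point $x$.

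By Step~2, every good $y$ is then within $\frac1{10}+1+2\nu<1.2$ of every good point $x$. Thus $C(x)<2$, and the loss of $(x,-)$ exceeds that of $(x,+)$ by more than $\gamma$. So all good actions have the form $(x,+)$. By Step~2 again, all good $y$ lie within $\frac3{20}+2\nu<\frac15$ of $g_+(\bar y)$. By (G2), so does $\bar y$.

Since $d(\bar y,f(\bar y))=1$, we must have $g_+(\bar y)\ne f(\bar y)$. Hence $f(\bar y)\notin D$, and $d(o,\bar y)>R-1$. Moreover, all good $y$ lie within $\frac25$ of $\bar y$.

\paragraph{Conclusion.}
By (G3) and the choice of $\theta$, we have $d(\bar y,\varrho\bar y)\ge2\operatorname{arsinh}1>1$. So the balls of radius $\frac25$ about $\bar y$ and $\varrho\bar y$ are disjoint. The strategy $s_2$ gives probability at least $1-\gamma$ to the first, and $(\phi s)_2$ gives probability at least $1-\gamma$ to the second. Therefore $\TV(\phi s,s)\ge1-2\gamma\ge0.99$.\qed

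\medskip
Rounding all payoffs to multiples of $1/m$ makes the game rational. For large $m$, this affects only the constants $C_0$ and $\delta_0$.

\subsection{Zero-Sum Games, Correlated Equilibria and Team Games}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
In the zero-sum case, let $x$ range over strategy profiles. Put $r(x)=\sum_{i=1}^2\max_{a\in A^i}v_a(x)-1$, which is the sum of the two players' regrets. Let $h(x)$ be the sum of the entropies of the two strategies. In the correlated case, let $x$ range over distributions on $A$. Let $r(x)$ be the largest gain of any player from any map $A^i\to A^i$, and let $h(x)$ be the entropy of $x$.

In both cases $r$ is convex with minimum $0$, and $0\le h\le N\ln m$. Every $\eps$-symmetry $\phi$ satisfies $h(\phi x)=h(x)$ and $r(\phi x)\le r(x)+2\eps$.

Put $\lambda=\delta/(2N\ln m)$ and $J=r-\lambda h$, and let $x^*$ minimize $J$. By Pinsker's inequality, negative entropy is $1$-strongly convex in the $\ell_1$-norm. Hence
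\[
J(x)\ge J(x^*)+2\lambda\,\TV(x,x^*)^2\qquad\text{for all }x .
\]
The function $J$ is convex on an explicit polytope and can be evaluated efficiently to any precision. So the ellipsoid method \cite{gls} finds $x$ with $J(x)\le J(x^*)+\eps$ in polynomial time. As $J(x^*)\le0$, we get $r(x)\le\eps+\delta/2\le\delta$. For any $\eps$-symmetry $\phi$ we have $J(\phi x)\le J(x^*)+3\eps$, and thus
\[
\TV(\phi x,x)\le\sqrt{\frac{3\eps}{2\lambda}}+\sqrt{\frac{\eps}{2\lambda}}\le2\sqrt{\frac\eps\lambda}=\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team}]
Let $u$ be the common payoff. Put $\delta'=\delta/2$, $\lambda=\delta'/(2N\ln m)$, $t=\delta'/(4N^2)$ and $k^*=\lceil16N^2/\delta'^2\rceil$. Let $L(s)$ be the profile in which each player chooses $a$ with probability proportional to $\exp(v_a(s)/\lambda)$. Start from the uniform profile $s^0$, and set
\[
s^{k+1}=(1-t)s^k+tL(s^k).
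\]

\emph{Progress.} Suppose $s=s^k$ has regret above $\delta'$, and put $g(r)=u((1-r)s+rL(s))$. A logit response is within $\lambda\ln m$ of a best response. So $g'(0)\ge\delta'-N\lambda\ln m=\delta'/2$. By multilinearity, $|g''|\le2N^2$ on $[0,1]$. Therefore
\[
u(s^{k+1})-u(s^k)\ge t\delta'/2-N^2t^2=\delta'^2/(16N^2).
\]
Since $u$ takes values in $[0,1]$, one of $s^0,\dots,s^{k^*}$ has regret at most $\delta'$.

\emph{Invariance.} Suppose two vectors of exponents differ by at most $b$ in each coordinate. Then their logit distributions are within $b$ in total variation. Indeed, along the segment between the vectors, the derivative of the probability of an event is the covariance of its indicator with a variable bounded by $b$.

Fix an $\eps$-symmetry $\phi$, and put $\eta_k=\TV(\phi s^k,s^k)$, so $\eta_0=0$. Each $v_a$ is $N$-Lipschitz in $\TV$. With \eqref{eq:basic}, this gives $|v_{\phi(a)}(s^k)-v_a(s^k)|\le N\eta_k+\eps$. Hence $\TV(\phi L(s^k),L(s^k))\le(N\eta_k+\eps)/\lambda$. Since $t/\lambda=\ln m/(2N)$, we obtain
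\[
\eta_{k+1}+\eps\le\Big(1+\frac{\ln m}2\Big)(\eta_k+\eps)\le(\log_2m)(\eta_k+\eps).
\]
Thus $\eta_k\le\eps(\log_2m)^{k^*}=\delta/2$ for all $k\le k^*$.

\emph{Precision.} The same estimate shows that the update is $(\log_2m)$-Lipschitz. So polynomially many bits suffice to compute all of $s^0,\dots,s^{k^*}$ to within $\delta/(8N)$. Return the computed profile of least regret. Regret is $2N$-Lipschitz, so this profile has regret at most $\delta$. It also $\delta$-respects every $\eps$-symmetry, by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Player~1 chooses $a\in\{0,1\}^k$ and receives the fraction of ones in $a$. Player~2 has one action and receives either the same payoff or one minus it. Flipping a fixed coordinate is a $\frac1k$-symmetry. If play $\delta$-respects all $k$ flips, then each coordinate equals $1$ with probability at most $(1+\delta)/2$. Switching to the all-ones action then gains at least $(1-\delta)/2>\delta$.
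\end{proof}

\end{document}
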